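\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\let\geq\geqslant
\let\leq\leqslant
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CAL}{CAL}
\DeclareMathOperator{\CS}{CS}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Haus}{{\mathcal H}}
\newcommand{\wt}{\widetilde}
\newcommand{\Asc}{A_{\rm sc}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{assumption}[theorem]{\bf Assumption}

\begin{document}
\title[The Birman-Krein formula in Hamiltonian mechanics]{The Birman-Krein formula in Hamiltonian mechanics: trapped orbits and non-exact phase spaces}
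\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Buslaev and Pushnitski proved that the Calabi invariant of the scattering symplectomorphism equals the regularised phase space volume. They assumed that no orbit is trapped, that the $2n$-dimensional phase space is exact, and that the perturbation is compactly supported. We extend this formula to arbitrary trapping, with an explicit correction term. We show that the original identity holds whenever the trapped set has zero $(2n-3)$-dimensional Hausdorff measure, and that this threshold is sharp even for smooth radial potentials. If the symplectic form is exact only near the trapped set, we obtain a congruence modulo a countable group. For short range potentials, we replace compact support by integrability.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

In quantum scattering theory, the Birman-Krein formula $\det S_E=e^{-2\pi i\xi(E)}$ connects the scattering matrix of two self-adjoint operators with their spectral shift function. It holds for almost all $E$ as soon as the difference of the operators is trace class \cite[Section~8.4]{Yafaev}. Buslaev and Pushnitski \cite{BP} found its counterpart for two Hamiltonian functions $H_0$, $H$ on a $2n$-dimensional symplectic manifold $\N$. Here $S_E$ is replaced by the \emph{scattering symplectomorphism} $\wt S_E$, which sends an incoming free orbit of energy $E$ to the outgoing one, and $\xi(E)$ is the regularised difference of the volumes of $\{H_0\leq E\}$ and $\{H\leq E\}$. Their main result \cite[Theorem~3.1]{BP} is
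\begin{equation}
\CAL(\wt S_E)=\xi(E),
\label{BK}
\end{equation}
where $\CAL$ is the Calabi invariant.

The hypotheses of \eqref{BK} are much stronger than the quantum ones. The energy must be regular and the wave operators complete, so that there are no bounded orbits of energy $E$; this fails already for a potential with two high bumps. The manifold $\N$ must be exact, and $H-H_0$ must have compact support below the energy $E$. Gournay and Tiedra de Aldecoa \cite{GT} used the results of \cite{BP} to express the derivative of $\CAL(\wt S_E)$ through the time delay. We know of no later work that removes these hypotheses, and our aim is to find out what becomes of \eqref{BK} without them.

If the trapped set $K$ is not empty, $\wt S_E$ is defined only on an open set of full measure. This set may be disconnected, so generating functions need not be unique. We first show that \eqref{BK} holds for one particular generating function, the action, up to an integral over $K$. The main question is then whether the map $\wt S_E$ by itself still determines $\xi(E)$. We prove that it does, through \eqref{BK}, if $K$ has zero $(2n-3)$-dimensional Hausdorff measure. It need not do so if $K$ is a manifold of dimension $2n-3$.

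On a non-exact manifold, \eqref{BK} turns into a congruence, as in the quantum case. The pair of hypotheses ``$\N$ is exact and $K$ is empty'' is replaced by exactness near $K$, which follows from either of them. This last hypothesis we have not been able to remove. Finally, for short range potentials on $\R^n$ we prove the formula at all positive energies, under the condition which is necessary and sufficient for the absolute convergence of $\xi(E)$.

Section~\ref{sec.2} contains the definitions and Section~\ref{sec.3} the statements, together with comments on earlier work. Potentials are treated in Section~\ref{sec.4}. The general theorems are proved in Sections~\ref{sec.5}--\ref{sec.7}. The Appendix supplies a construction from the theory of differential characters.

\section{The main objects of scattering theory with trapping}\label{sec.2}

\subsection{Notation and assumptions}
Let $(\N,\omega)$ be a symplectic manifold of dimension $2n$, $n\geq2$, without compact components. Let $H_0,H\in C^\infty(\N)$ and $E\in\R$. We keep the conventions of \cite{BP}. The vector field $X$ is defined by $i(X)\omega=-dH$, and $\Phi_t$ is its flow. We put $G=\{H\leq E\}$ and $A=\{H=E\}$, and orient $A$ as the boundary of $G$. The corresponding objects for $H_0$ are $X_0$, $\Phi^0_t$, $G_0$, $A_0$. We write $\Haus^s$ for Hausdorff measure, $\dim$ for covering dimension and $\check H^*$ for \v Cech cohomology.

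Let $Z$ be the set of critical points of $H$ in $A$. The Liouville measure $\mu$ on $A$ is the invariant measure defined by $\mu(Z)=0$ and
\begin{equation}
\beta\wedge\frac{\omega^{n-1}}{(n-1)!}=\beta(X)\,d\mu
\quad\text{on $A\setminus Z$, for all 1-forms $\beta$.}
\label{mu}
\end{equation}

\begin{assumption}\label{ass}
(i) $E$ is a regular value of $H_0$, the flow $\Phi^0_t$ on $A_0$ exists for all $t$, and every compact $Q\subset A_0$ satisfies $\Phi^0_t(Q)\cap Q=\emptyset$ for large $\abs{t}$.

(ii) The set $(G\cup G_0)\cap\supp(H-H_0)$ is compact.

(iii) $\Haus^{2n-1}(Z)=0$, and $\mu$ is finite on compact subsets of $A$.
\end{assumption}

Condition (iii) holds if $E$ is a regular value of $H$, as assumed in \cite{BP}. It also holds if the points of $Z$ are non-degenerate, and at every energy if $H=\frac12\abs{p}^2+v(q)$. The regularised phase space volume is
$$
\xi(E)=\int_\N(\chi_{G_0}-\chi_G)\frac{\omega^n}{n!}.
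$$

\subsection{Wave operators and the trapped set}\label{sec.2b}
By (i), the orbits of $\Phi^0$ on $A_0$ form a symplectic manifold $(\M,\wt\omega)$, denoted by $\wt A_0$ in \cite[Section~2.3]{BP}. We write $dy=\wt\omega^{n-1}/(n-1)!$. The projection $\pi_0:A_0\to\M$ is a principal $\R$-bundle and hence is trivial. We fix an identification $A_0=\M\times\R$ with $\Phi^0_s(y,t)=(y,t+s)$, and regard $\M$ as $\M\times\{0\}$.

Choose a compact $\M_0\subset\M$ and $T>0$ such that $A_0\cap\supp(H-H_0)\subset\M_0\times(-T,T)$. Put $B_0=\M_0\times[-T,T]$. Then $A_0\setminus B_0$ is an open subset of $A$ on which $X=X_0$, and its complement $B$ in $A$ is compact. An orbit of $\Phi$ which leaves $B$ is free from then on and never returns. Thus $\Phi_t$ exists on $A$ for all $t$, and the wave operators $W_\pm=\lim_{t\to\pm\infty}\Phi_{-t}\circ\Phi^0_t$ are
$$
W_\pm(y,t)=\Phi_{t\mp T}(y,\pm T).
$$
They are diffeomorphisms of $A_0$ onto open sets $A_\pm\subset A\setminus Z$, they preserve $\omega$, and they intertwine the two flows. We set
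$$
\Asc=A_+\cap A_-,\qquad K=A\setminus(A_+\cup A_-),\qquad K'=B\setminus\Asc .
$$
The \emph{trapped set} $K$ is the union of the orbits contained in $B$. The set $K'\supset K$ consists of the points whose forward or backward half-orbit is contained in $B$. Both sets are compact. Completeness in the sense of \cite{BP} means that $K=\emptyset$, and then also $K'=\emptyset$.

Let $\pi_\pm=\pi_0\circ W_\pm^{-1}$ and $D_\pm=\pi_\pm(\Asc)$. The sets $D_\pm\subset\M$ are open and have full measure (Lemma~\ref{lma.santalo}). The \emph{scattering symplectomorphism} is defined by
$$
\wt S_E:D_-\to D_+,\qquad \wt S_E\circ\pi_-=\pi_+\quad\text{on }\Asc .
$$
It is the identity outside $\M_0$. For $y\in D_-$ we have $\Phi_{\tau(y)}(y,-T)=(\wt S_E(y),T)$, where $\tau>0$ is smooth.

\subsection{Generating functions and the Calabi invariant}
By a \emph{generating function} of $\wt S_E$ we mean a function $f\in C^\infty(D_-)$ which vanishes outside a compact subset of $\M$ and satisfies
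\begin{equation}
df=\wt\alpha-\wt S_E^*\wt\alpha
\label{gen}
\end{equation}
for some 1-form $\wt\alpha$ on $\M$ with $d\wt\alpha=\wt\omega$. It may be unbounded. If $f$ is integrable, we put
$$
\CAL(\wt S_E,f)=\frac1n\int_{D_-}f\,dy .
$$
We say that $\CAL(\wt S_E)$ \emph{exists} if there is a generating function and all generating functions are integrable and give the same value. This is a property of the map $\wt S_E$ alone. For $K=\emptyset$ we recover the definition of \cite[Appendix~B]{BP}.

For $y\in D_-$, let $\gamma_y$ be the path which follows the free orbit from $(y,0)$ back to $(y,-T)$, then the orbit of $\Phi$ to $(\wt S_E(y),T)$, and then the free orbit back to $(\wt S_E(y),0)$. When $y$ moves along a curve, $\gamma_y$ sweeps out a surface on which $\omega$ vanishes, since it consists of orbits lying in $A_0$ or in $A$. So if $\omega=d\alpha$ on $\N$, Stokes' formula shows that the \emph{action}
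\begin{equation}
f(y)=-\int_{\gamma_y}\alpha
\label{action}
\end{equation}
is a generating function, with $\wt\alpha=\alpha|_\M$.

\subsection{The Calabi invariant in the non-exact case}\label{sec.2d}
Let $\Lambda\subset\R$ be a countable subgroup, and let $\Lambda^n\subset\R$ be the subgroup generated by the products of $n$ elements of $\Lambda$. All chains below are smooth singular chains with integer coefficients.

A \emph{primitive modulo $\Lambda$} of a closed 2-form $\omega$ is a 1-cochain $a$ with values in $\R/\Lambda$ such that $a(\partial\sigma)\equiv\int_\sigma\omega$ for all 2-chains $\sigma$. Since $\R/\Lambda$ is divisible, it exists whenever $\Lambda$ contains the periods of $\omega$. A 1-form $\alpha$ on a submanifold $U$ \emph{represents} $a$ if $d\alpha=\omega|_U$ and $a(c)\equiv\int_c\alpha$ for all 1-cycles $c$ in $U$.

The next statement gives a meaning to the integral of ``$a\wedge\omega^{n-1}$''. It is a relative form of the product of Cheeger and Simons \cite{CS}; we prove it in the Appendix.

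\begin{proposition}\label{prp.cs}
Let $a$ be a primitive modulo $\Lambda$ of a closed 2-form $\omega$ on a manifold $Y$, and let $\alpha$ represent $a$ on an open, possibly empty, set $U$. With these data one can associate a homomorphism $\CS$ from the $(2n-1)$-chains with boundary in $U$ to $\R/\Lambda^n$ such that:

(a) $\CS(\partial\sigma)\equiv\int_\sigma\omega^n$ for all $2n$-chains $\sigma$;

(b) $\CS(z)\equiv\int_z\alpha\wedge\omega^{n-1}$ if $z$ lies in $U$;

(c) $\CS$ depends on $a$ only through its values on cycles, and if the data are pulled back by a smooth map of pairs $j:(Y_1,U_1)\to(Y,U)$, then $\CS(z)=\CS(j_*z)$.
\end{proposition}

Fix a primitive $a$ modulo $\Lambda$ on $\N$, and put $\wt a=a|_\M$ and $f(y)=-a(\gamma_y)\in\R/\Lambda$. As before, $\delta f=\wt a-\wt S_E^*\wt a$, and $f=0$ outside $\M_0$. If $D_-$ has no pre-compact components, these properties determine $f$. Otherwise $f$ is an additional datum, like the overall phase of a scattering matrix. The following construction uses only $\wt S_E$, $\wt a$ and $f$.

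Glue $D_-\times\R$ to $(\M\times\R)\setminus B_0$ by identifying $(y,t)\in(D_-\times\R)\setminus B_0$ with $(y,t)$ if $t<0$, and with $(\wt S_E(y),t)$ if $t\geq0$. Call the resulting manifold $A_S$. Fix $\phi\in C^\infty(\M\times\R)$ such that $\phi=1$ near $B_0$, the set $\{\phi\geq0\}$ is compact, and $0$ is a regular value. Extending by $1$, we also regard $\phi$ as a function on $A_S$. Let
\begin{equation}
Y=\{(x,s)\mid s^2=\phi(x),\ x\in\M\times\R\text{ if }s\geq0,\ x\in A_S\text{ if }s<0\}.
\label{Y}
\end{equation}
This is a $(2n-1)$-dimensional manifold. We orient it as $A_0$ for $s>0$.

Let $O_1\subset Y$ be the open set where $s<0$ and $x\in D_-\times\R$. Let $O_0$ be the open set where $s\geq0$ or $x\in(\M\times\R)\setminus B_0$. These sets cover $Y$ and have natural projections $p_i:O_i\to\M$. The forms $p_i^*\wt\omega$ define a closed form on $Y$, again denoted by $\omega$. On $O_1$, put $F=f\circ p_1$ for $t\geq0$ and $F=0$ for $t<0$. The cochains $p_0^*\wt a$ and $p_1^*\wt a-\delta F$ agree on $O_0\cap O_1$. By subdivision of paths, they define a primitive $a_Y$ of $\omega$ modulo $\Lambda$.

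A \emph{framing} is a 1-form $\alpha$ which represents $a_Y$ on an open set $U\subset Y$ with compact complement, and for which $\alpha\wedge\omega^{n-1}$ is integrable. Take a compact smooth domain $Y'\subset Y$ whose interior contains $Y\setminus U$, and put
\begin{equation}
\CAL(\wt S_E,f;\alpha)=\frac1{n!}\Bigl(\CS(Y')+\int_{Y\setminus Y'}\alpha\wedge\omega^{n-1}\Bigr)\in\R/\tfrac1{n!}\Lambda^n .
\label{cal}
\end{equation}
By Proposition~\ref{prp.cs}, this does not depend on $Y'$ or on its triangulation, and it does not change when $U$ is shrunk. If $K=\emptyset$, then $Y$ is closed, one can take $U=\emptyset$, and no framing is needed.

\section{Main results}\label{sec.3}

\subsection{Arbitrary trapping}
\begin{theorem}\label{th1}
Let Assumption~\ref{ass} hold and let $\omega=d\alpha$ on $\N$. Then the action \eqref{action} is integrable and
\begin{equation}
\CAL(\wt S_E,f)=\xi(E)+\frac1n\int_K\alpha(X)\,d\mu .
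\label{main1}
\end{equation}
\end{theorem}

The proof combines the Stokes argument of \cite[Section~6]{BP} with Santal\'o's formula. Bounded orbits give similar corrections to formulas for the time delay and for travel times; see \cite{NT,Stoyanov}. For the relation between the Calabi invariant and $\int\alpha\wedge\omega^{n-1}$ in other settings, see \cite{GG,ABHS}.

\subsection{Small trapped sets}
\begin{theorem}\label{th2}
Let Assumption~\ref{ass} hold, let $\N$ be exact and let $E$ be a regular value of $H$. Suppose that
\begin{equation}
\mu(K)=0\quad\text{and}\quad\check H^{2n-3}(K;\R)=0 .
\label{small}
\end{equation}
Then $D_-$ has no pre-compact components, $\CAL(\wt S_E)$ exists, and
$$
\CAL(\wt S_E)=\xi(E).
$$
In particular, this is so if $\Haus^{2n-3}(K)=0$.
\end{theorem}

The case $K=\emptyset$ is \cite[Theorem~3.1]{BP}. For $n\geq3$, condition \eqref{small} holds for every null trapped set which is locally the product of an interval and a Cantor set, whatever its Hausdorff dimension. The passage from a scattering relation to lengths by connectedness, and then to the volume, is familiar in Riemannian geometry; see e.g. \cite{Croke}. Here the connectedness is deduced from the topology of $K$.

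Neither condition in \eqref{small} can be omitted. For the first one, take a potential well surrounded by a barrier higher than $E$, with $K$ a $(2n-1)$-sphere. Deepening the well changes $\xi(E)$ but not $\wt S_E$. For the second one we have

\begin{theorem}\label{th3}
Let $n\geq2$ and $E>0$. Consider $H_0=\frac12\abs{p}^2$ and $H=H_0+v(q)$, with radial $v\in C_0^\infty(\R^n)$, $v<E$.

(i) There are two such potentials with the same $\wt S_E$ and different $\xi(E)$, whose trapped sets are compact manifolds of dimension $2n-3$.

(ii) There is a family of such potentials with the same $\wt S_E$, whose trapped sets are countable unions of such manifolds, and whose values $\xi(E)$ fill an interval.
\end{theorem}

Thus, in dimension $2n-3$ no definition of $\CAL(\wt S_E)$ can restore \eqref{BK}, even modulo a countable group. The idea of adding a full turn to the deflection angle comes from the invisible Eaton lens \cite{HHL}, which is singular at its centre. We obtain smooth potentials by moving the singularity to degenerate circular orbits.

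\subsection{Non-exact phase spaces}
\begin{theorem}\label{th4}
Let Assumption~\ref{ass} hold and let $E$ be a regular value of $H$. Let $a$ be a primitive of $\omega$ modulo $\Lambda$ on $\N$, and let $f(y)=-a(\gamma_y)$.

(i) Suppose that a form $\alpha$ represents $a$ on a neighbourhood of $K'$ in $A$. Then $\alpha$ defines a framing, and
\begin{equation}
\CAL(\wt S_E,f;\alpha)\equiv\xi(E)+\frac1n\int_K\alpha(X)\,d\mu\mod\tfrac1{n!}\Lambda^n .
\label{main4}
\end{equation}

(ii) Suppose in addition that $\mu(K)=0$ and $\dim K\leq2n-4$; for instance, let $\Haus^{2n-3}(K)=0$. Then all framings give the same value $\CAL(\wt S_E,f)$ in \eqref{cal}, and
$$
\CAL(\wt S_E,f)\equiv\xi(E)\mod\tfrac1{n!}\Lambda^n .
$$

(iii) The hypothesis of (i) is void if $K=\emptyset$. It holds for every $a$ if $\omega|_A$ is exact near $K$ and $\Lambda$ is the rational span of the periods of $\omega$.
\end{theorem}

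If $\omega$ has integer periods and $K=\emptyset$, we can take $\Lambda=\Z$ and obtain
$$
\exp\bigl(-2\pi i\,n!\CAL(\wt S_E,f)\bigr)=\exp\bigl(-2\pi i\,n!\,\xi(E)\bigr),
$$
which has the form of the quantum formula. Actions modulo periods were studied by Weinstein \cite{Weinstein}. A volume functional for non-exact closed 2-forms, related to the Calabi invariant, appears in \cite{BKang}.

\begin{example}
Let $h_t$, $0<t<1$, be a Hamiltonian on any symplectic manifold $\M$, compactly supported in $(y,t)$. On $\N=\M\times T^*\R$ take $H_0=p$, $H=p+\zeta(p)h_t(y)$ and $E=0$. Here $\zeta\in C_0^\infty(\R)$, $0\leq\zeta\leq1$, and $\zeta=1$ on a large interval. Then $K=\emptyset$, $\wt S_E$ is the time one map of $h_t$, and $\xi(E)=\iint h_t\,dy\,dt$. By Theorem~\ref{th4}, \eqref{cal} is the usual Calabi invariant of the isotopy, reduced modulo $\frac1{n!}\Lambda^n$.
\end{example}

\begin{example}
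In general the group $\frac1{n!}\Lambda^n$ cannot be replaced by a smaller one. On $\R^{2n}$, let $H_0=p_n$ and $H=H_0\circ\psi$, where $\psi$ is a compactly supported symplectomorphism with $\psi(G_0)\not=G_0$. Then $K=\emptyset$, $\wt S_E=id$ and $\xi(E)=0$. Blow up a small ball of capacity $\lambda$ in the interior of $G_0\setminus G$ (see \cite[Section~7.1]{McDuff}), and extend the Hamiltonians so that $H_0<E<H$ in the modified region. The group of periods becomes $\Lambda=\lambda\Z$. We still have $\wt S_E=id$ and $f=0$, so \eqref{cal} vanishes. But now $\xi(E)=-\lambda^n/n!$.
\end{example}

\section{Example: potential scattering}\label{sec.4}

Let $\N=\R^{2n}$, $\alpha=-\langle q,dp\rangle$, $\omega=d\alpha$, $H_0=\frac12\abs{p}^2$, $H=H_0+v(q)$ and $E>0$. Put $k=\sqrt{2E}$ and $\kappa(q)=\sqrt{2(E-v(q))_+}$. On $A$ we write $p=\kappa\theta$ with $\abs{\theta}=1$. The measure $\mu$ is carried by $\{v<E\}$, and
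\begin{equation}
d\mu=\kappa^{n-2}\,dq\,d\theta,\qquad \xi(E)=c_n\int_{\R^n}(k^n-\kappa^n)\,dq,
\label{k1}
\end{equation}
where $c_n$ is the volume of the unit ball. We take $\M=\{(b,p)\mid\abs{p}=k,\ \langle b,p\rangle=0\}$ and $\wt\alpha=-\langle b,dp\rangle$. Let $L=\abs{q\wedge p}$ be the length of the angular momentum; on $\M$ it equals $k\abs{b}$.

\subsection{Integrable potentials}
Assume that $v\in C^\infty(\R^n)$ is of short range:
\begin{equation}
\abs{\partial^\gamma v(q)}\leq C(1+\abs{q})^{-\rho-\abs{\gamma}},\qquad\abs{\gamma}\leq2,\quad\rho>1 .
\label{k2}
\end{equation}
Then the integral for $\xi(E)$ converges absolutely if and only if $v\in L^1$. For each $(b,p)$ with $p\not=0$ and each sign, there is a unique trajectory $q(t)=b+tp+z(t)$ with $z,\dot z\to0$ as $t\to\pm\infty$ \cite[Section~XI.2]{RS3}. Its initial point is $W_\pm(b,p)$. We define $A_\pm$, $K$, $D_\pm$ and $\wt S_E$ from $W_\pm$ as in Section~\ref{sec.2b}. Since $\alpha(X)=\langle q,\nabla v\rangle$, the action is
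$$
f(y)=-\int_{-\infty}^\infty\langle q,\nabla v(q)\rangle\,dt,
$$
the integral being taken along the orbit of $W_-(y)$.

\begin{theorem}\label{th5}
Let $v\in L^1(\R^n)$ satisfy \eqref{k2}, and let $E>0$ be arbitrary. Then $f$ satisfies \eqref{gen}, is integrable on bounded subsets of $\M$, and tends to zero at infinity. For any $\chi\in C_0^\infty(\R)$ equal to $1$ near $0$,
\begin{equation}
\lim_{R\to\infty}\frac1n\int_{D_-}\chi(L/R)f\,dy=\xi(E)+\frac1n\int_K\abs{p}^2\,d\mu .
\label{k3}
\end{equation}
In particular, the limit equals $\xi(E)$ if and only if $\mu(K)=0$. If $E$ is regular and \eqref{small} holds, then $f$ is the only solution of \eqref{gen}, with the above $\wt\alpha$, which tends to zero at infinity.
\end{theorem}

\begin{proof}
1. Choose $R_0\geq1$ so that on $A\cap\{\abs{q}\geq R_0\}$ we have
$$
\frac{d^2}{dt^2}\abs{q}^2=2\abs{p}^2-2\langle q,\nabla v\rangle\geq2E .
$$
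For any orbit, the set $\{t\mid\abs{q(t)}>R_0\}$ then has no bounded components. On each of its (at most two) components, $\abs{q(t)}^2\geq\abs{q(t_0)}^2+E(t-t_0)^2$, where $t_0$ minimises $\abs{q}$ on the closure of the component. Hence
\begin{equation}
\int_{\abs{q(t)}>R_0}\abs{q(t)}^{-\rho}\,dt\leq C
\label{k4}
\end{equation}
uniformly over all orbits. It also follows that a half-orbit either stays eventually in the ball $\abs{q}\leq R_0$ or escapes at a linear rate. In the second case $\int\abs{t}\abs{\nabla v}\,dt<\infty$, so it is asymptotically free.

We have $\frac{d}{dt}(q\wedge p)=-q\wedge\nabla v$, and $L$ is bounded over the ball. By \eqref{k4}, $L$ is uniformly bounded on the orbits which meet the ball, and its oscillation along any orbit is uniformly bounded. So for large $L(y)$ the orbit of $W_-(y)$ stays in $\abs{q}\geq cL(y)$. Thus $y\in D_-$ and $f(y)=O(L(y)^{1-\rho})$.

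2. The function $z$ solves
$$
z(t)=-\int_t^{\pm\infty}(s-t)\nabla v(b+sp+z(s))\,ds .
$$
On a distant half-line the right hand side is a contraction in the uniform norm, and it is $C^1$ in $(b,p,z)$. Therefore $z=O(\abs{t}^{1-\rho})$ and $\dot z=O(\abs{t}^{-\rho})$, together with their first derivatives in $(b,p)$, locally uniformly. It follows that, as $t\to\pm\infty$,
$$
(\Phi_t\circ W_\pm)^*\omega\to\omega,\qquad(\Phi_t\circ W_\pm)^*\alpha|_{A_0}\to\pi_0^*\wt\alpha ;
$$
the second limit uses $\langle p,dp\rangle=0$ on $A_0$. By the first limit, $W_\pm$ are symplectic $C^1$ embeddings. So Lemma~\ref{lma.santalo} below holds with the same proof, the ball replacing $B$. Apply Stokes' formula to the orbits over a curve in $D_-$, cut off at the times $\pm t$, and let $t\to\infty$. The second limit then gives \eqref{gen}.

3. Consider
$$
I_R=\int_A\chi(L/R)\langle q,\nabla v\rangle\,d\mu .
$$
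For large $\abs{q}$, the set of $\theta$ with $L\leq CR$ has measure $O((R/\abs{q})^{n-1})$. So $\langle q,\nabla v\rangle$ is $\mu$-integrable on $\{L\leq CR\}$. Thus $I_R$ converges absolutely and, by step 1 and Lemma~\ref{lma.santalo}, $f$ is integrable on bounded sets. Put
$$
g(q)=\Bigl(\int_{\abs{p}<k}-\int_{\abs{p}<\kappa(q)}\Bigr)\chi(L/R)\,dp,
$$
and define $g_1$ in the same way with $s\chi'(s)$ in place of $\chi(s)$. Then $\abs{g}+\abs{g_1}\leq C\abs{v}$ uniformly in $R$. The function $g$ is locally Lipschitz, and almost everywhere
$$
\langle q,\nabla g\rangle=g_1+\chi_{\{v<E\}}\,\kappa^{n-2}\langle q,\nabla v\rangle\int\chi(L/R)\,d\theta .
$$
Both $g$ and $\langle q,\nabla g\rangle$ are integrable, so $\int\langle q,\nabla g\rangle\,dq=-n\int g\,dq$. By dominated convergence,
\begin{equation}
I_R=-\int(ng+g_1)\,dq\to-n\xi(E),\qquad R\to\infty .
\label{k5}
\end{equation}

4. Apply Lemma~\ref{lma.santalo} to $I_R$. For large $R$ the contribution of $K$ is $\int_K\langle q,\nabla v\rangle\,d\mu=\int_K\abs{p}^2d\mu$, because the two integrands differ by the time derivative of $\langle q,p\rangle$.

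In the remaining part we replace $\chi(L/R)$ on each orbit by $\chi(L(y)/R)$, which gives $-\int\chi(L/R)f\,dy$. For large $R$ this makes no difference on the orbits which meet the ball. On any other orbit, $\abs{L-L(y)}\leq m(y):=\int\abs{q}\abs{\nabla v}\,dt$, so the error is at most $Cm(y)^2/R$. By \eqref{k4} and the Cauchy-Schwarz inequality, $m(y)^2\leq C\int\abs{q}^{\rho+2}\abs{\nabla v}^2dt$. The total error is therefore at most
$$
\frac CR\int_{\R^n}\abs{q}^{\rho+2}\abs{\nabla v}^2dq\leq\frac{C'}R\int_{\R^n}\abs{v}\,dq .
$$
For the last inequality, insert a cutoff $\zeta(q/N)$ and integrate by parts; by \eqref{k2}, the divergence of $\zeta(q/N)\abs{q}^{\rho+2}\nabla v$ is bounded uniformly in $N$. Together with \eqref{k5}, this proves \eqref{k3}. The uniqueness statement is proved in Section~\ref{sec.6c}.
\end{proof}

\subsection{Radial potentials: proof of Theorem~\ref{th3}}
By scaling we may take $E=1/2$. We shall prescribe the radius $r=\abs{q}$ as a function of $u=r\kappa$.

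1. Let $J=1$ for part (i) and $J=\infty$ for part (ii). Put $\ell_j=(2-2^{-j})^{1/n}$ for $0\leq j\leq J$, including $j=\infty$ in the second case. These points form a closed set $\mathcal L\subset[1,2)$. Let $d(u)=\dist(u,\mathcal L)$. Put $\sigma_b(u)=(1-u^2/b^2)^{-1/2}$ for $0\leq u<b$, and $\sigma_b(u)=0$ for $u\geq b$. For a sequence $\epsilon_j\in\{0,1\}$, $0\leq j<J$, define
$$
\eta_\epsilon=2\sum_j\epsilon_j(\sigma_{\ell_{j+1}}-\sigma_{\ell_j}).
$$
Near $0$ this is an analytic function of $u^2$, and it is $O(u^2)$ uniformly in $\epsilon$. Off $\mathcal L$ we have
\begin{equation}
\sum_j\abs{\partial_u^m(\sigma_{\ell_{j+1}}-\sigma_{\ell_j})}\leq C_m\,d^{-m-1/2},\qquad m\geq0 .
\label{k6}
\end{equation}
Indeed, let $\ell_i$ be the first point of $\mathcal L$ above $u$ (if there is none, the sum vanishes). The sum is at most $\abs{\partial_u^m\sigma_{\ell_i}}+\int_{\ell_i}^2\abs{\partial_b\partial_u^m\sigma_b}\,db$.

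Let $\hat d$ be a regularised distance to $\mathcal L$: it is smooth off $\mathcal L$, comparable to $d$, and $\abs{\hat d^{(m)}}\leq C_md^{1-m}$ \cite[Chapter~VI, Theorem~2]{Stein}. Put $w(x)=x^{-1}(1+\log^2x)^{-2}$ and
$$
\nu_0=1+N\zeta\,w(\hat d),\qquad\nu_\epsilon=\nu_0+\eta_\epsilon .
$$
Here $0\leq\zeta\in C_0^\infty(0,3)$ equals $1$ on $[\delta,2]$, and $\delta>0$ is so small that $\abs{\eta_\epsilon}\leq1/2$ on $[0,\delta]$. By \eqref{k6}, we can fix $N$ so that $\abs{\eta_\epsilon}\leq\nu_0/2$ for all $\epsilon$. The function $\nu_0$ is locally integrable, since its integral over $(\ell_j,\ell_{j+1})$ is $O(j^{-3})$.

2. Define
$$
r(u)=u\exp\int_u^3(1-\nu_\epsilon(x))\frac{dx}x,\qquad\text{so that}\quad\frac{dr}r=\nu_\epsilon\frac{du}u .
$$
This is an increasing homeomorphism of $[0,\infty)$. Let $u(r)$ be its inverse, and put $\kappa=u(r)/r$ and $v_\epsilon=(1-\kappa^2)/2$. Then $v_\epsilon<E$, $v_\epsilon=0$ for $r\geq3$, and $v_\epsilon$ is analytic in $r^2$ near $0$.

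Let us check smoothness at the points where $u\in\mathcal L$. Put $s=\log r$ and $\varphi=u/\nu_\epsilon$. Near $\mathcal L$ we have $\abs{\varphi^{(m)}}\leq C_md^{-m}/w(d)$, and so
$$
\frac{d^mu}{ds^m}=(\varphi\,\partial_u)^{m-1}\varphi=O\bigl(d^{1-m}w(d)^{-m}\bigr)=O\bigl(d(1+\log^2d)^{2m}\bigr),\qquad m\geq1 .
$$
All these derivatives tend to zero as $d\to0$. A continuous function whose derivative agrees with a continuous function off a countable set is $C^1$. By induction, $u$ is a smooth function of $s$, and $du/ds=0$ exactly when $u\in\mathcal L$. Thus $v_\epsilon\in C_0^\infty(\R^n)$.

3. On an orbit with $L=\ell$ we have $\dot r^2=(u^2-\ell^2)/r^2$. If $\ell=0$, the orbit is a straight line. If $0<\ell\notin\mathcal L$, it has one simple turning point and escapes. If $\ell\in\mathcal L$, it is either a circle on which $u=\ell$ or is asymptotic to such a circle. Hence $D_\pm=\{L\notin\mathcal L\}$ for all $\epsilon$. The set $K$ consists of one copy of the unit tangent bundle of $\mathbb S^{n-1}$, of dimension $2n-3$, for each point of $\mathcal L$.

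For $0<\ell\notin\mathcal L$, the map $\wt S_E$ rotates the incoming line in the plane of motion by $\Theta_\epsilon(\ell)-\pi$, where
$$
\Theta_\epsilon(\ell)=2\int_\ell^\infty\frac{\ell\,\nu_\epsilon(u)\,du}{u\sqrt{u^2-\ell^2}} .
$$
For $\ell<b$, the substitution $x=u^{-2}$ gives
$$
2\int_\ell^b\frac{\ell\,\sigma_b(u)\,du}{u\sqrt{u^2-\ell^2}}=\int_{b^{-2}}^{\ell^{-2}}\frac{dx}{\sqrt{(\ell^{-2}-x)(x-b^{-2})}}=\pi .
$$
By \eqref{k6} we may integrate $\eta_\epsilon$ term by term. So $\Theta_\epsilon-\Theta_0$ equals $2\pi\epsilon_j$ on $(\ell_j,\ell_{j+1})$ and vanishes outside $[\ell_0,\ell_J]$. Therefore $\wt S_E$ does not depend on $\epsilon$.

4. By \eqref{k1},
$$
\xi_\epsilon(E)=nc_n^2\int_0^3(r^n-u^n)\frac{dr}r=nc_n^2\int_0^3u^{n-1}(1-\nu_\epsilon)\,du .
$$
The integral $\int u^{n-1}\sigma_b\,du$ is a positive constant times $b^n$, and $\ell_{j+1}^n-\ell_j^n=2^{-j-1}$. Hence $\xi_\epsilon(E)=\xi_0(E)-C\sum_j\epsilon_j2^{-j-1}$ with $C>0$. This takes two values if $J=1$ and fills an interval if $J=\infty$. \qed

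\section{Auxiliary statements}\label{sec.5}

\subsection{Integration along orbits}
The following lemma combines two classical facts, the Schwarzschild capture theorem and Santal\'o's formula.

\begin{lemma}\label{lma.santalo}
The sets $\M\setminus D_\pm$ have measure zero, and for $g\in L^1(A,\mu)$,
$$
\int_Ag\,d\mu=\int_Kg\,d\mu+\int_{D_-}dy\int_{-\infty}^\infty g(W_-(y,t))\,dt,
$$
where the last integral converges absolutely.
\end{lemma}
\begin{proof}
By \eqref{mu}, $W_\pm^*\mu=dy\,dt$. If $y\notin D_\pm$, the orbit $W_\pm(y,\cdot)$ spends an infinite time in $B$. Since $\mu(B)<\infty$, such $y$ form a null set. So $A$ coincides with $K\cup\Asc$ up to a null set, and Fubini's theorem applies.
\end{proof}

\subsection{Topology of the trapped set}
We use three standard facts about compact sets $Q$. If $V\supset Q$ is an oriented manifold of dimension $2n-1$, then
\begin{equation}
H_i(V,V\setminus Q)\cong\check H^{2n-1-i}(Q)
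\label{dual}
\end{equation}
with any coefficients \cite[Section~VI.8]{Bredon}. The groups $\check H^i(Q)$ vanish for $i>\dim Q$. Finally, $\Haus^{m+1}(Q)=0$ implies $\dim Q\leq m$. For the last two facts, see \cite[Chapters~VII, VIII]{HW}. In particular, $\Haus^{2n-3}(K)=0$ implies both $\dim K\leq2n-4$ and \eqref{small}.

\begin{lemma}\label{lma.cech}
The restriction $\check H^*(K')\to\check H^*(K)$ is an isomorphism for any coefficients.
\end{lemma}
\begin{proof}
Let $K_\pm=B\setminus A_\pm$, so that $K'=K_+\cup K_-$ and $K=K_+\cap K_-$. The compact sets $\Phi_t(K_+)$, $t\geq0$, decrease to $K$. The homeomorphism $\Phi_t:K_+\to\Phi_t(K_+)$, followed by the inclusion into $K_+$, is homotopic to the identity. So this inclusion induces an isomorphism in cohomology. By the continuity of \v Cech cohomology, $\check H^*(K_+)\to\check H^*(K)$ is an isomorphism. The same holds for $K_-$, and the Mayer-Vietoris sequence completes the proof.
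\end{proof}

\section{Proof of Theorems~\ref{th1} and \ref{th2}}\label{sec.6}

Extend the function $(y,t)\mapsto\int_0^t\alpha(X_0)(y,s)\,ds$ smoothly from $A_0$ to $\N$, and subtract its differential from $\alpha$. This changes neither $\wt\alpha$ nor $f$. By the invariance of $\mu$, it does not change $\int_K\alpha(X)\,d\mu$ either. Thus, as in \cite[Lemma~5.1]{BP}, we may assume that $\alpha|_{A_0}=\pi_0^*\wt\alpha$. Then $\alpha(X)=0$ on $A\setminus\supp(H-H_0)$, and
\begin{equation}
f(y)=-\int_{-\infty}^\infty\alpha(X)(W_-(y,t))\,dt .
\label{f}
\end{equation}

\subsection{Proof of Theorem~\ref{th1}}
1. We claim that for any compactly supported $(2n-1)$-form $\eta$ on $\N$,
\begin{equation}
\int_Gd\eta=\int_{A\setminus Z}\eta .
\label{stokes}
\end{equation}
Fix a Riemannian metric. On compact sets, the surface measure of $A\setminus Z$ is bounded by $C\abs{dH}\,d\mu$, so the right hand side converges absolutely. The set $Z$ is compact and $\Haus^{2n-1}(Z)=0$. Cover it by finitely many balls of radii $r_i<\varepsilon$, centred on $Z$, with $\sum r_i^{2n-1}<\varepsilon$. The product $\zeta_\varepsilon$ of the corresponding cutoff functions vanishes near $Z$, tends boundedly to $1$ off $Z$, and satisfies $\int\abs{d\zeta_\varepsilon}\leq C\varepsilon$. Stokes' formula for $\zeta_\varepsilon\eta$ gives \eqref{stokes} as $\varepsilon\to0$.

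2. Let $\theta\in C_0^\infty(\N)$ be equal to $1$ near $(G\cup G_0)\cap\supp(H-H_0)$. Apply \eqref{stokes} and Stokes' formula on $G_0$ to $\eta=\theta\,\alpha\wedge\omega^{n-1}$. This form vanishes on $A_0$, so
$$
n!\,\xi(E)=\int_\N(\chi_{G_0}-\chi_G)\,d\eta=-(n-1)!\int_A\alpha(X)\,d\mu .
$$
The function $\alpha(X)$ is bounded and compactly supported on $A$. By Lemma~\ref{lma.santalo} and \eqref{f}, $f$ is integrable and $n\xi(E)=\int f\,dy-\int_K\alpha(X)\,d\mu$. \qed

\subsection{Proof of Theorem~\ref{th2}}\label{sec.6b}
Let $f'$ be any generating function, associated with a form $\wt\alpha'$. Put $\varphi=f'-f$ and $\wt\beta=\wt\alpha'-\wt\alpha$. Then $d\wt\beta=0$ and $d\varphi=\wt\beta-\wt S_E^*\wt\beta$. Enlarging $\M_0$, we may assume that $\varphi=0$ outside $\M_0$. We shall prove that
\begin{equation}
\varphi\in L^1(D_-)\quad\text{and}\quad\int_{D_-}\varphi\,dy=0 .
\label{zero}
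\end{equation}
By Theorem~\ref{th1}, this shows that $\CAL(\wt S_E)$ exists and equals $\xi(E)$. It also excludes a pre-compact component $\Omega$ of $D_-$, for then $f'=f+\chi_\Omega$ would be a generating function.

1. We first turn $\varphi$ into a closed 1-form on $A\setminus K=A_+\cup A_-$. The sets
\begin{equation}
F_-=(A_-\setminus A_+)\cup\bigl(\M\times(-\infty,-T]\bigr),\quad
F_+=(A_+\setminus A_-)\cup\bigl(\M\times[T,\infty)\bigr)
\label{F}
\end{equation}
are disjoint and closed in $A\setminus K$. Choose $\zeta\in C^\infty(A\setminus K)$ equal to $0$ near $F_-$ and to $1$ near $F_+$. Write $\hat\varphi=\varphi\circ\pi_-$ on $\Asc$. Then $\zeta\hat\varphi$ extends by zero to a smooth function on $A_-$, and $(1-\zeta)\hat\varphi$ to a smooth function on $A_+$. Put
$$
\beta_0=\pi_-^*\wt\beta-d(\zeta\hat\varphi)\ \text{ on }A_-,\qquad
\beta_0=\pi_+^*\wt\beta+d((1-\zeta)\hat\varphi)\ \text{ on }A_+ .
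$$
The two expressions agree on $\Asc$, since $d\hat\varphi=\pi_-^*\wt\beta-\pi_+^*\wt\beta$. The form $\beta_0$ is closed and equals $\pi_0^*\wt\beta$ outside $B$. Its integral over the orbit $W_-(y,\cdot)$, $y\in D_-$, is $-\varphi(y)$.

2. Next we remove the singularity on $K$. By \eqref{dual} and \eqref{small}, $H^2(A,A\setminus K;\R)=0$. So the restriction $H^1(A;\R)\to H^1(A\setminus K;\R)$ is onto, and there is $g\in C^\infty(A\setminus K)$ such that $\beta_0+dg$ extends to a smooth closed form $\beta$ on $A$. Multiplying $g$ by a cutoff function equal to $1$ near $K$, we may assume that $g$ vanishes outside a compact subset of $A$. Then $\beta(X)$ has compact support, and $\beta$ has the same integrals as $\beta_0$ over the orbits in $\Asc$. Since $\mu(K)=0$, Lemma~\ref{lma.santalo} shows that $\varphi\in L^1$ and
$$
-(n-1)!\int_{D_-}\varphi\,dy=\int_A\beta\wedge\omega^{n-1}=\int_Ad\eta,\qquad\eta=\alpha\wedge\beta\wedge\omega^{n-2}.
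$$

3. Outside a compact set, $A$ coincides with $A_0$ and $\eta$ with the form $\eta_0=\pi_0^*(\wt\alpha\wedge\wt\beta\wedge\wt\omega^{n-2})$. The latter is closed, being the pull-back of a form of top degree. If $\theta\in C_0^\infty(\N)$ equals $1$ on a sufficiently large compact set, then
$$
\int_Ad\eta=\int_A\theta\,d\eta=-\int_Ad\theta\wedge\eta=-\int_{A_0}d\theta\wedge\eta_0=0 .
$$
This proves \eqref{zero}. \qed

\subsection{Uniqueness in Theorem~\ref{th5}}\label{sec.6c}
Two solutions of \eqref{gen} differ by a locally constant function, so it suffices to exclude a bounded component $\Omega$ of $D_-$. Repeat steps 1 and 2 above with $\wt\beta=0$ and $\varphi=\chi_\Omega$. In the definition \eqref{F} of $F_\pm$, replace the second set by
$$
\{(q,p)\in A\mid\abs{q}\geq R_0,\ \pm\langle q,p\rangle\geq1\}\subset A_\pm .
$$
Now $\beta_0=-\hat\varphi\,d\zeta$. The function $L$ is bounded on $\pi_-^{-1}(\Omega)$, and $\langle q,p\rangle^2=\abs{q}^2\abs{p}^2-L^2$. So outside a compact set, $\pi_-^{-1}(\Omega)$ is contained in $F_+\cup F_-$. Hence $\beta$ has compact support and $\int_Ad\eta=0$. Thus the open set $\Omega$ has measure zero, which is impossible. \qed

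\section{Proof of Theorem~\ref{th4}}\label{sec.7}

1. We identify $A_S$ with $A\setminus K'$. Let $b\in C^\infty(\R)$ be positive on $(-T,T)$ and zero elsewhere. For $y\in D_-$, the equation $\int_{-T}^Te^{\lambda b(s)}ds=\tau(y)$ has a unique solution $\lambda(y)$. It is smooth and vanishes outside $\M_0$. The map
$$
(y,t)\mapsto W_-\Bigl(y,\,-T+\int_{-T}^te^{\lambda(y)b(s)}ds\Bigr)
$$
is a diffeomorphism of $D_-\times\R$ onto $\Asc$. Off $B_0$ it coincides with the gluing map of Section~\ref{sec.2d}, and it sends the remaining points into $B$. This gives the identification.

Replacing $A_S$ by $A$ in \eqref{Y}, we obtain a closed oriented manifold $\bar Y=Y\cup K'$ and a smooth map $j:\bar Y\to\N$, $j(x,s)=x$. For $s<0$ the orientation of $\bar Y$ is opposite to that of $A$. We regard small neighbourhoods of $K'$ in $A$ as open subsets of $\bar Y$.

2. Let us check that $j^*a$ and $a_Y$ agree on cycles in $Y$. At a point of $O_0$ with coordinates $(y,t)$, let $g_0$ be the value of $a$ on the free orbit from $(y,0)$ to $(y,t)$. At a point $(x,s)\in O_1$ with $p_1(x,s)=y$, let $g_1$ be the value of $a$ on the path which follows the free orbit from $(y,0)$ to $(y,-T)$ and then the orbit of $\Phi$ to $x$. Since $\omega$ vanishes on surfaces swept out by these paths, $j^*a=p_i^*\wt a+\delta g_i$ on $O_i$. By the definition of $f$, we have $g_0=g_1+F$ on $O_0\cap O_1$. So $g_0$ and $g_1+F$ define a 0-cochain on $Y$, whose coboundary is $j^*a-a_Y$.

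In particular, if $V$ is a small pre-compact neighbourhood of $K'$ in $A$, the restriction of $\alpha$ to $V\setminus K'$ is a framing.

3. By Stokes' formula, for every $(2n-1)$-form $\eta$ on $\N$,
\begin{equation}
\int_{\bar Y}j^*\eta=\int_\N(\chi_{G_0}-\chi_G)\,d\eta .
\label{cycle}
\end{equation}
Taking closed $\eta$, we see that the cycle $j_*\bar Y$ vanishes in real homology. The group $H_{2n-1}(\N;\Z)$ has no torsion, because $\N$ is oriented. So $j_*\bar Y=\partial\sigma$ for some chain $\sigma$. Since $\N$ has no compact components, $\omega^n=d\eta$ for some $\eta$. Proposition~\ref{prp.cs}(a),(c) and \eqref{cycle} now give, for the cochain $j^*a$,
\begin{equation}
\CS(\bar Y)\equiv\int_\sigma\omega^n=\int_{\bar Y}j^*\eta=n!\,\xi(E)\mod\Lambda^n .
\label{csxi}
\end{equation}

4. By Proposition~\ref{prp.cs}(c), the left hand side of \eqref{csxi} can also be computed for the pair $(\bar Y,V)$. Let $Y'$ be as in \eqref{cal}, with $U=V\setminus K'$. By Proposition~\ref{prp.cs}(b),(c) and step 2,
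$$
\CS(\bar Y)\equiv\CS(Y')+\int_{\bar Y\setminus Y'}\alpha\wedge\omega^{n-1}
\equiv n!\CAL(\wt S_E,f;\alpha)-(n-1)!\int_{K'}\alpha(X)\,d\mu .
$$
By Lemma~\ref{lma.santalo}, $\mu(K'\setminus K)=0$. This proves (i).

5. Let us prove (ii). Let $\alpha'$ be any framing. After shrinking $V$, we may assume that it is defined on $V\setminus K'$. The form $\alpha'-\alpha$ is closed and has periods in $\Lambda$. By \eqref{dual}, Lemma~\ref{lma.cech} and the bound on $\dim K$, we have $H_i(V,V\setminus K';\Z)=0$ for $i=1,2$. So $H_1(V\setminus K';\Z)\to H_1(V;\Z)$ is an isomorphism, and
$$
\alpha'=\alpha+\beta+dg,
$$
where $g\in C^\infty(V\setminus K')$ and $\beta$ is a closed form on $V$ with periods in $\Lambda$. The form $\alpha+\beta$ represents $a$ on $V$. By part (i), it gives the value $\xi(E)$ in \eqref{cal}.

Shrink $V$ so that $\beta$ is bounded, and let $\zeta\in C_0^\infty(V)$ be equal to $1$ near $K'$. The framing $\alpha+\beta+d(\zeta g)$ coincides with $\alpha'$ near $K'$, so these two give the same value. To compare it with $\alpha+\beta$, choose $Y'$ disjoint from $\supp\zeta$. By Proposition~\ref{prp.cs}(c), the terms $\CS(Y')$ are equal. The remaining terms differ by the absolutely convergent integral of $d(\zeta g)\wedge\omega^{n-1}$. The form $d(\zeta g)$ has zero integral over every orbit in $\Asc$, and $\mu(K)=0$. So this integral vanishes by Lemma~\ref{lma.santalo}. Thus $\alpha'$ also gives the value $\xi(E)$.

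6. It remains to prove (iii). If $K=\emptyset$, then $K'=\emptyset$. If $\omega|_A$ is exact near $K$, then by Lemma~\ref{lma.cech} we have $\omega=d\alpha_1$ on a neighbourhood $V$ of $K'$ in $A$. The difference $a-\alpha_1$ defines a homomorphism $H_1(V;\Z)\to\R/\Lambda$. Since $\Lambda$ is a rational vector space, the projection $\R\to\R/\Lambda$ splits, and this homomorphism lifts to $\R$. By de Rham's theorem the lift is given by a closed form $\beta$. Then $\alpha_1+\beta$ represents $a$ on $V$. \qed

\section*{Appendix: Proof of Proposition~\ref{prp.cs}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We follow the method of \cite[Section~1]{CS}. Forms are regarded as real cochains. In this appendix juxtaposition and powers denote cup products, and exterior powers are written as $\omega^{\wedge m}$.

1. The exterior product and the cup product of forms are naturally chain homotopic \cite{CS,Gug}. By iteration, there is a natural linear map $\mathcal E$ of degree $-1$, from $n$-fold tensor products of forms to cochains, such that $\delta\mathcal E+\mathcal Ed=\wedge-\cup$. Put $e=\mathcal E(\omega\otimes\dots\otimes\omega)$ on $Y$ and $e'=\mathcal E(\alpha\otimes\omega\otimes\dots\otimes\omega)$ on $U$. Then
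\begin{equation}
\delta e=\omega^{\wedge n}-\omega^n,\qquad\delta e'+e=\alpha\wedge\omega^{\wedge(n-1)}-\alpha\,\omega^{n-1}.
\label{A1}
\end{equation}

2. Choose a real 1-cochain $h$ which equals $\alpha$ on chains in $U$ and is congruent to $a$ on cycles. To construct it, note that these two prescriptions are consistent modulo $\Lambda$. Extend them to all chains using the divisibility of $\R/\Lambda$, and lift to $\R$ simplex by simplex. The cocycle $c=\omega-\delta h$ takes values in $\Lambda$ and vanishes on $U$.

For 2-cocycles $c_1$, $c_2$ and a 1-cochain $x$ with $\delta x=c_2-c_1$, put
$$
P(c_1,x,c_2)=\sum_{i+l=n-1}c_1^i\,x\,c_2^l,\qquad\text{so that}\quad\delta P(c_1,x,c_2)=c_2^n-c_1^n .
$$
Define
$$
\CS(z)=\bigl(P(c,h,\omega)+e\bigr)(z)+e'(\partial z)\mod\Lambda^n .
$$
By \eqref{A1}, $\delta(P(c,h,\omega)+e)=\omega^{\wedge n}-c^n$. Since $c^n$ takes values in $\Lambda^n$, we obtain (a). On $U$ we have $P(c,h,\omega)=\alpha\,\omega^{n-1}$, and so \eqref{A1} gives (b).

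3. Property (c) will follow from the naturality of $\mathcal E$ once we show that $\CS$ does not depend on $h$. Let $h'=h+x$ be another choice, and let $c'=\omega-\delta h'$. A telescoping sum gives
$$
\delta\sum_{i+l+m=n-2}(c')^i\,x\,c^l\,h\,\omega^m=P(c,h,\omega)+P(c',x,c)-P(c',h',\omega).
$$
Since $x$ vanishes on $U$, the left hand side vanishes on $z$. So we need to show that $P(c',x,c)(z)\in\Lambda^n$.

Modulo $\Lambda$, the cochain $x$ vanishes on cycles. Hence $x=\delta g+x_1$, where $x_1$ takes values in $\Lambda$ and the real 0-cochain $g$ can be chosen constant on the components of $U$. Passing from $h$ to $h'$ through $h+\delta g$, we may treat the two summands separately. If $x$ takes values in $\Lambda$, then $P(c',x,c)$ takes values in $\Lambda^n$. If $x=\delta g$, then $c'=c$ and $P(c,x,c)=\delta\sum_{i+l=n-1}c^i\,g\,c^l$. As $n\geq2$, each term of this sum contains $c$ and vanishes on $U$. Thus $P(c,x,c)(z)=0$. \qed

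\end{document}
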